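\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Tan}{Tan}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EzJ}{E^{\times}_{(z,J)}}
\newcommand{\EJ}{E^{\times}_{J}}
\newcommand{\spc}[1]{\langle\langle #1\rangle\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
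\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\numberwithin{equation}{section}
\begin{document}

\title[Weak Modular Zilber--Pink with Derivatives: a short proof]{A short proof of Weak Modular Zilber--Pink with Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aslanyan proved weak, differential and functional versions of Pila's Modular Zilber--Pink with Derivatives conjecture. We deduce all three, uniformly in families, from one statement, which is proved by repeatedly cutting a variety with the zero set of a determinant. The only transcendence input is the linear independence of certain $1$-forms. This is a form of Ax--Schanuel for the $j$-function, and we include a short proof of it. The argument also bounds the levels of the resulting modular relations explicitly, in terms of the number of variables and the degree of the variety.
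\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Weak Zilber--Pink theorems}

Let $V$ and $R$ be subvarieties of a variety $S$. An irreducible component $W$ of $V\cap R$ is \emph{atypical in} $S$ if
\[ \dim W>\dim V+\dim R-\dim S. \]
Conjectures of Zilber--Pink type predict that, as $R$ runs over the special subvarieties of $S$, all atypical components stay inside finitely many proper special subvarieties. Their geometric parts can be reached by functional transcendence. For algebraic tori this was done by Zilber \cite{Zil} and by Bombieri, Masser and Zannier \cite{BMZ} using Ax's theorem \cite{Ax}; see also Kirby \cite{Kir}. Pila and Tsimerman \cite{PT} proved Ax--Schanuel for the $j$-function and drew the corresponding conclusion in the modular setting.

Throughout, $C$ is an algebraically closed field of characteristic zero, and $\Phi_N$ is the modular polynomial of level $N$. A \emph{$j$-special} variety $T\subseteq C^n$ is an irreducible component of the solution set of some equations $\Phi_N(y_i,y_l)=0$. It is \emph{strongly} $j$-special if it has no constant coordinate. In that case $\{1,\ldots,n\}$ splits into \emph{blocks} $B$, and $T$ is a product of irreducible curves $T_B\subseteq C^B$, on each of which the coordinates are pairwise modularly related.

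\subsection{Modular Zilber--Pink with Derivatives}

Let $J=(j,j',j''):\h^n\to\C^{3n}$ act coordinatewise. A non-empty set $U\subseteq\h^n$ is \emph{$\h$-special} if it is given by equations $z_i=\gamma z_l$ with $\gamma\in\GL_2^+(\Q)$ and $z_i=\tau$ with $\tau$ quadratic. The Zariski closure $\spc{U}$ of $J(U)$ over $\Q^{\alg}$ is called \emph{$J$-special}. The next conjecture comes from unpublished notes of Pila; see \cite{Asl,Asl-survey,Spe}.

\begin{conjecture}[MZPD]\label{conj}
For each variety $V\subseteq\C^{3n}$ there are finitely many proper $\h$-special sets $U_1,\ldots,U_r$ with the following property. If $R$ is $J$-special and $W$ is an atypical component of $V\cap R$ in $\C^{3n}$, then $W\cap J(\h^n)$ is covered by the varieties $\spc{\bar\gamma U_i}$ with $\bar\gamma\in\SL_2(\Z)^n$.
\end{conjecture}

Aslanyan's results \cite{Asl} concern all solutions of the differential equation of $j$. This equation is $j'''=\eta(j,j',j'')$, where
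\[
\eta(y,y',y'')=\frac{3(y'')^2}{2y'}-r(y)(y')^3,\qquad r(y)=\frac{y^2-1968y+2654208}{2y^2(y-1728)^2}.
\]
On $\cP=\{(x,y,y',y''):y(y-1728)y'\neq0\}\subseteq\A^4$ we encode it by the triple of $1$-forms
\[
\theta=(\dd y-y'\dd x,\ \ \dd y'-y''\dd x,\ \ \dd y''-\eta\,\dd x).
\]
Points of $\cP^n$ are written $p=(p_1,\ldots,p_n)$ with $p_i=(x_i,y_i,y_i',y_i'')$. We write $\theta_i$ for $\theta$ on the $i$-th factor, and $\pi:\A^{4n}\to\A^{3n}$ for the map forgetting $\bar x$.

\begin{definition}
For a differential field $(K,D)$, let $\EzJ(K)$ consist of the points $p\in\cP^n(K)$ with $\theta_i(Dp)=0$ and $Dx_i\ne0$ for all $i$.\footnote{All coordinates of $p$ are then non-constant, as is required in \cite{Asl}; see Corollary \ref{mahler}.} Let $\EJ(K)$ consist of the points $(\bar y,\bar y',\bar y'')\in K^{3n}$ such that, for all $i$, we have $y_i(y_i-1728)y_i'\neq0$ and
\begin{equation}\label{EJ}
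D(y_i,y_i',y_i'')=s_i\cdot\big(y_i',\,y_i'',\,\eta(y_i,y_i',y_i'')\big)\quad\text{for some }s_i\in K^{\times}.
\end{equation}
\end{definition}

\begin{definition}\label{def-D}
Let $T\subseteq C^n$ be strongly $j$-special, and pick a representative $b$ of each block $B$.
\begin{itemize}[leftmargin=0.5cm]
\item A \emph{geodesic variety associated with $T$} is a product $U$ of curves $U_B\subseteq C^B$ of the form $x_i=g_ix_b$ ($i\in B$), where $g_i\in\SL_2(C)$ and $g_b=1$.
\item The \emph{D-special} variety $\spc{U,T}$ is the Zariski closure over $C$ of all $\pi(p)$, where $p\in\EzJ(K)$ has $\bar x\in U$ and $\bar y\in T$, and $K$ is a differential field whose constants contain $C$.\footnote{In \cite{Asl} a single differentially closed $K$ is used. This gives the same closure, since a system of differential equations and inequations over $C$ that is solvable in some extension is solvable in every differentially closed one.} We say that it is \emph{associated with} $T$, and that it has the same blocks as $T$.
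\item A block is \emph{upper triangular} if all its $g_i$ are. The variety $\spc{U,T}$ is upper triangular if all its blocks are. An example is $C^{3n}$.
\end{itemize}
\end{definition}

For a non-empty $I\subseteq\{1,\ldots,n\}$ and a variety $X$ in $C^n$, $C^{3n}$ or $C^{4n}$, let $X_I$ be the Zariski closure of the projection of $X$ to the coordinates with index in $I$.

\begin{definition}\label{def-broad}
Let $W\subseteq C^{3n}$ be irreducible, and let $T^W$ be the smallest $j$-special variety containing its $\bar y$-projection. Then $W$ is \emph{strongly D-broad} if there is a D-special $R\supseteq W$ with\footnote{In \cite{Asl} the variety $R$ is also required to be minimal. We do not need this.}
\begin{equation}\label{broad}
\dim W_I>\dim R_I-\dim T^W_I\quad\text{for all non-empty }I.
\end{equation}
\end{definition}

Finally, for $\bar g\in\GL_2(\C)^n$ put $\h^{\bar g}=\{\bar z\in\C^n:\bar g\bar z\in\h^n\}$. Let $J_{\bar g}:\h^{\bar g}\to\C^{3n}$ be formed from the functions $j(g_iz_i)$ and their first two derivatives in $z_i$. The preimage $U\subseteq\h^{\bar g}$ under $\bar g$ of an $\h$-special set $U_0$ is called \emph{$\h^{\bar g}$-special}, and the Zariski closure of $J_{\bar g}(U)$ is a \emph{$J_{\bar g}$-special} variety \emph{associated with} $j(U_0)$.

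\subsection{Main results}

Fix an upper triangular D-special variety $S\subseteq C^{3n}$, associated with $T^S$, and an integer $\delta\geq1$. Put
\[ N_0=(2^{n+3}n\delta)^{16^n}. \]
Let $\Sigma$ be the set of irreducible components of the varieties $T^S\cap\{\Phi_N(y_i,y_l)=0\}$, where $N\leq N_0$ and $i,l$ lie in different blocks of $S$. This is a finite set of proper, strongly $j$-special subvarieties of $T^S$.

In the next three theorems $V$ is any subvariety of $S$ of degree at most $\delta$, and ``atypical'' means atypical in $S$.

\begin{theorem}[Weak MZPD]\label{weak}
Let $C=\C$, and let $W$ be an atypical component of $V\cap R$, where $R\subseteq S$ is $J_{\bar g}$-special. If $X\subseteq J_{\bar g}^{-1}(W)$ is an irreducible analytic set with no constant coordinate, then $J_{\bar g}(X)$ lies in a $J_{\bar g}$-special variety associated with a member of $\Sigma$.

The same holds for $J$ and $J$-special varieties. In that case $J(X)\subseteq\spc{\bar\gamma U}$, where $\bar\gamma\in\SL_2(\Z)^n$ and $U$ is one of finitely many proper $\h$-special sets depending only on $\Sigma$.
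\end{theorem}

\begin{theorem}[Differential MZPD]\label{differential}
Let $F$ be a differential field with constants $C$, and let $W$ be an atypical component of $V\cap R$, where $R\subseteq S$ is D-special. Then each point of $W(F)\cap\EJ(F)$ lies in a D-special variety associated with a member of $\Sigma$.
\end{theorem}

\begin{theorem}[Functional MZPD]\label{functional}
Let $W$ be an atypical component of $V\cap R$, where $R\subseteq S$ is D-special. If $W$ is strongly D-broad, then it lies in a D-special variety associated with a member of $\Sigma$.
\end{theorem}

Degrees are bounded in a parametric family, so these statements contain Theorems 7.9, 8.2 and 9.8 of \cite{Asl}, the uniform versions of the main results of that paper. There $\Sigma$ is not made explicit. The analytic components of $W\cap J(\h^n)$ are images of components of $J^{-1}(W)$, so Theorem \ref{weak} is Conjecture \ref{conj} for the components with no constant $j$-coordinate. The case $W=R\subseteq V\subsetneq S$ of Theorem \ref{functional} is the functional Andr\'e--Oort statement \cite[Theorem 10.2]{Asl}.

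Aslanyan gives two arguments. Both begin with the Ax--Schanuel theorem of \cite{PT}, whose proof uses o-minimality and point counting, and make it uniform by the compactness theorem. One continues with analytic intersection theory, a study of the singular points of special varieties, and Seidenberg's embedding theorem. The other builds a field with several commuting derivations on $W$ and adapts the proof of Existential Closedness from \cite{AEK}.

Our argument needs none of these steps. Attach to $V$ a geodesic variety $U$, and start with $Z=U\times V$. Atypicality makes the forms $\theta_i$ linearly dependent on $Z$ at the point under study. If no modular relation holds on $Z$, then this point lies on the zero set of a determinant that does not vanish on $Z$. We cut $Z$ with that hypersurface and repeat. The process must stop, and B\'ezout's inequality bounds the level of the modular relation at which it stops. This is Section \ref{sec-bound}, and the three theorems are short consequences of it. The transcendence statement that it uses is proved in Section \ref{sec-AS} from classical facts about $j$ and the discriminant $\Delta$. A reader who grants the theorem of \cite{PT}, as is done in \cite{Asl}, can replace that proof by Remark \ref{rem-PT}.

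Several ideas are taken from earlier work. The passage to $U\times V$ and the description of D-special varieties by blocks are from \cite{Asl}, the former following \cite{Zil,Kir}. Ax--Schanuel is used as a statement about linear independence of the $\theta_i$ in \cite{AEK}. The proof of Theorem \ref{AS} specialises the connection form method of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. Its first step goes back to \cite{Ax}, and its last step is the Goursat argument familiar from \cite{Rib}. Lemma \ref{monodromy}(ii) is a case of the known principle that monodromy determines a non-isotrivial family of elliptic curves up to isogeny (cf.\ \cite[\S4.4]{Del}). Degree bounds for differential equations have been applied to special and atypical subvarieties by Freitag and Scanlon \cite{FS}, Binyamini \cite{Bin}, Binyamini and Daw \cite{BD}, and Pila and Scanlon \cite{PS}. Baldi and Urbanik \cite{BU} obtain effective geometric Zilber--Pink for variations of mixed Hodge structures from \cite{BCFN}. What we add is the notion of a flexible point, Lemma \ref{cut}, and the resulting common proof of the three theorems.

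\subsection*{Notation and conventions}

\begin{itemize}[leftmargin=0.5cm]
\item Fields have characteristic zero. Varieties are defined over $C$ unless stated otherwise. The primes in $y',y''$ are part of the names of coordinates.
\item $\Der(K/L)$ is the $K$-vector space of derivations of $K$ vanishing on $L$. For a derivation $A$ and a point $p$ over $K$, we regard $Ap$ as a tangent vector at $p$. The Zariski tangent space of $Z$ at $q$ is $\Tan_qZ$.
\item The degree of an affine variety is the sum of the degrees of its components. It is multiplicative in products, does not grow under linear projections, and satisfies $\deg(X\cap Y)\leq\deg X\cdot\deg Y$ (see \cite{Hei}).
\end{itemize}

\section{Background on the $j$-function}

We use the following classical facts (see \cite{Lang}). The polynomial $\Phi_N$ is absolutely irreducible and has degree at least $N$. We have $\Phi_N(j(\tau_1),j(\tau_2))=0$ for some $N$ exactly when $\tau_2\in\GL_2^+(\Q)\tau_1$. Over $\C\setminus\{0,1728\}$ the map $j$ is a connected covering with group $\Gamma=\PSL_2(\Z)$. The discriminant $\Delta$ is a modular form of weight $12$ without zeros in $\h$. As $\operatorname{Im}\tau\to\infty$, both $\Delta(\tau)$ and $1/j(\tau)$ are asymptotic to $e^{2\pi i\tau}$.

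\subsection{The functional equation}

\begin{lemma}\label{funeq}
Let $(K,D)$ be a differential field with constants $L$. Let $x_1,x_2,y_1,y_2\in K$ be non-constant with $\Phi_N(y_1,y_2)=0$, and put $y_i'=Dy_i/Dx_i$ and $y_i''=Dy_i'/Dx_i$. Suppose that $p_1\in\EzJ(K)$. Then $p_2\in\EzJ(K)$ if and only if $x_2=gx_1$ for some $g\in\GL_2(L)$.
\end{lemma}

\begin{proof}
Let $\Sch(u,v)$ be $(Dv)^2$ times the Schwarzian derivative of $u$ with respect to $v$. It satisfies the chain rule $\Sch(u,w)=\Sch(u,v)+\Sch(v,w)$, and it vanishes exactly when $u\in\GL_2(L)v$. The condition $p_i\in\EzJ(K)$ says that $e_i:=\Sch(y_i,x_i)+r(y_i)(Dy_i)^2$ is zero. By the chain rule,
\[
e_2-e_1+\Sch(x_2,x_1)=\Sch(y_2,y_1)+r(y_2)(Dy_2)^2-r(y_1)(Dy_1)^2.
\]
The right side is $(Dy_1)^2$ times a rational function on the curve $\Phi_N=0$ that depends only on $N$. Taking $x_1=\tau$, $x_2=N\tau$ and $y_i=j(x_i)$ shows that this function is zero.
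\end{proof}

\subsection{The connection form}

Let $\fg=\mathfrak{sl}_2$. To $\mu=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)\in\fg$ attach the polynomial $\xi(z)=b+2az-cz^2$, which is its infinitesimal action on $\PP^1$. For a tangent vector $v$ at $(x,y,y',y'')\in\cP$, let $\omega(v)$ be the unique $\mu$ with
\begin{equation}\label{omega}
\theta(v)=\big(y'\xi(x),\ \ y''\xi(x)+y'\xi'(x),\ \ \eta\,\xi(x)+2y''\xi'(x)+y'\xi''(x)\big).
\end{equation}
The system is triangular with diagonal entries $y'$. So $\omega$ is a regular $\fg$-valued form on $\cP$, defined over $\Q$, and at each point it differs from $\theta$ by an invertible linear map.

Take a point of $\cP(\C)$ and choose $\tau\in j^{-1}(y)$. The value, the non-zero first derivative and the second derivative of a M\"obius map at $x$ can be prescribed freely, and they determine the map. Hence there is a unique $g\in\PSL_2(\C)$ with $gx=\tau$ such that $f=j\circ g$ satisfies $(f,f',f'')(x)=(y,y',y'')$. Locally $\tau$ and $g$ are holomorphic functions on $\cP(\C)$, and their other branches are $(\sigma\tau,\sigma g)$ with $\sigma\in\Gamma$.

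Moving $g$ in the direction $g\mu$ changes $f$ by $f'\xi$ to first order. The right side of \eqref{omega} consists of $f'\xi$ and its first two derivatives at $x$. Moving $x$ with $g$ fixed contributes nothing to $\theta$. Therefore
\[ \omega=g^{-1}\dd g. \]
In particular $\omega$ satisfies the Maurer--Cartan equation, which is an identity over $\Q$. For any field $K$, any $p\in\cP(K)$ and any derivations $A_1,A_2$ of $K$, it reads
\begin{equation}\label{MC}
\omega([A_1,A_2]p)=A_1\big(\omega(A_2p)\big)-A_2\big(\omega(A_1p)\big)+[\omega(A_1p),\omega(A_2p)].
\end{equation}

\section{Ax--Schanuel in linear form}\label{sec-AS}

\begin{theorem}\label{AS}
Let $(K,D)$ be an algebraically closed differential field with constants $L$. Let $p\in\EzJ(K)$, and assume that no two of $y_1,\ldots,y_n$ are modularly related. Then the linear map
\[ \Der(K/L)\to K^{3n},\qquad A\mapsto(\theta_1(Ap),\ldots,\theta_n(Ap)) \]
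is surjective.
\end{theorem}

We first look at complex curves.

\begin{lemma}\label{monodromy}
Let $Y$ be a smooth connected complex algebraic curve. Let $p_1,p_2:Y\to\cP$ be morphisms with $y_1$ non-constant, and put $\omega_i=p_i^*\omega$.
\begin{enumerate}
\item[\textup{(i)}] No proper Lie subalgebra of $\fg(\C)$ contains all values of $\omega_1$.
\item[\textup{(ii)}] If $\omega_2=\beta^{-1}\omega_1\beta$ with $\beta\in\SL_2(\C)$, then $\Phi_N(y_1,y_2)=0$ for some $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the universal cover of $Y$ choose branches $(\tau_i,g_i)$ as above, with monodromy $\rho_i:\pi_1(Y)\to\Gamma$. The map $y_1$ is a finite covering over a cofinite subset of $\C$, so the image $\Gamma_1$ of $\rho_1$ has finite index in $\Gamma$. Thus every point of $\PP^1(\Q)$ is the only fixed point of some parabolic element of $\Gamma_1$.

(i) A proper subalgebra is solvable, so it fixes a point $a\in\PP^1(\C)$. If it contained the values of $g_1^{-1}\dd g_1$, then $g_1a$ would be constant and hence fixed by $\Gamma_1$. But $\Gamma_1$ has no fixed point.

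(ii) The maps $g_2$ and $g_1\beta$ have the same logarithmic derivative. So $g_2=\gamma g_1\beta$ for a constant $\gamma\in\SL_2(\C)$, and $\rho_2=\gamma\rho_1\gamma^{-1}$. Fixed points of parabolic elements of $\Gamma$ are rational. Hence $\gamma$ maps $\PP^1(\Q)$ into itself and is proportional to a rational matrix. It suffices to prove $\tau_2=\gamma\tau_1$, for then that matrix also has positive determinant. Put
\[
G_\gamma(\tau_1,\tau_2)=\det\left(\gamma\binom{\tau_1}{1},\binom{\tau_2}{1}\right)^{12}\Delta(\tau_1)\Delta(\tau_2).
\]
Since $\Delta$ has weight $12$,
\begin{equation}\label{G}
G_\gamma(\tau_1,\tau_2)=G_{\sigma_2\gamma\sigma_1^{-1}}(\sigma_1\tau_1,\sigma_2\tau_2)\qquad(\sigma_1,\sigma_2\in\SL_2(\Z)).
\end{equation}
As $\rho_2=\gamma\rho_1\gamma^{-1}$, it follows that $G=G_\gamma(\tau_1,\tau_2)$ is a single-valued holomorphic function on $Y$.

Let $s$ be a local parameter at a puncture of $Y$, and work on a small slit disc. If $y_i$ is finite at $s=0$, then $\tau_i$ stays in a compact subset of $\h$. If $y_i$ has a pole, then by \eqref{G} we may assume, after changing $\gamma$, that $e^{2\pi i\tau_i}\sim1/y_i$. Then $\tau_i=O(|\log s|)$ and $\Delta(\tau_i)=O(|s|)$. So $G$ is bounded near every puncture, and it tends to $0$ at the poles of $y_1$. It therefore extends to the compactification of $Y$ and has a zero there. Hence $G=0$, which means $\tau_2=\gamma\tau_1$.
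\end{proof}

\begin{proof}[Proof of Theorem \ref{AS}]
Write $\omega(A)=(\omega(Ap_1),\ldots,\omega(Ap_n))$. Let $H\subseteq\fg(K)^n$ be the image of $\Der(K/L)$ under this linear map. We must show that $H=\fg(K)^n$.

Since $\omega(D)=0$, formula \eqref{MC} gives $D(\omega(A))=\omega([D,A])$. So $H$ is stable under $D$. If $v$ belongs to the reduced echelon basis of $H$, then $Dv\in H$ vanishes in all pivot positions, so $Dv=0$. Thus $H=\fh\otimes_LK$ for a subspace $\fh\subseteq\fg(L)^n$. If $\omega(A_1),\omega(A_2)\in\fh$, then \eqref{MC} gives $[\omega(A_1),\omega(A_2)]=\omega([A_1,A_2])$. Hence $\fh$ is a Lie subalgebra.

Let $X\subseteq\cP^n$ be the locus of $p$ over the algebraically closed field $L$. Derivations of $L(p)$ extend to $K$, so $\omega$ takes values in $\fh$ on the smooth locus of $X$. No $y_i$ is constant on $X$, and no two are modularly related. These properties persist if we define $X$ and $\fh$ over a countable algebraically closed field and embed it in $\C$. So in proving $\fh=\fg^n$ we may assume that $X$ and $\fh$ are complex. Choose two smooth points of $X$ that avoid the countably many modular hypersurfaces and differ in every $y_i$. Any two points of an irreducible variety lie on an irreducible curve \cite[\S6]{Mum}. Deleting finitely many points from such a curve, we get a smooth curve $Y$ on which $\omega$ takes values in $\fh$, no $y_i$ is constant, and no two are modularly related.

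By Lemma \ref{monodromy}(i), $\fh$ maps onto each factor of $\fg^n$. A proper subalgebra of $\fg^2$ that maps onto both factors meets each of them in a proper ideal, hence in $0$. It is then the graph of an automorphism of $\fg$, and all such automorphisms are inner. So by Lemma \ref{monodromy}(ii), $\fh$ maps onto each pair of factors. Fix $i$. For each $l\neq i$, the algebra $\fh$ has elements with zero $l$-th entry and arbitrary $i$-th entry. Iterated brackets of such elements, one for each $l$, lie in the $i$-th factor. They span it because $[\fg,\fg]=\fg$. Hence $\fh=\fg^n$.
\end{proof}

\begin{corollary}[cf.\ Mahler \cite{Mah}]\label{mahler}
For $n=1$, the four coordinates of a point $p\in\EzJ(K)$ are algebraically independent over the constants $L$.
\end{corollary}

\begin{proof}
We may assume that $K$ is algebraically closed. The vector $Dp$ spans the kernel of $\theta$, so by Theorem \ref{AS} the map $A\mapsto Ap$ sends $\Der(K/L)$ onto $K^4$.
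\end{proof}

\begin{remark}\label{rem-PT}
Theorem \ref{AS} also follows from \cite[Theorem 1.3]{PT}, by an argument used in \cite{AEK}. Let $\Lambda\subseteq\Der(L(p)/L)$ be the common kernel of the $\theta_i$. It is closed under brackets by \eqref{MC}, so it has a commuting basis. Its constants are $L$, because $D|_{L(p)}\in\Lambda\otimes K$. The Jacobian of $\bar x$ in this basis has rank $\dim\Lambda$. The Ax--Schanuel inequality then reads $\td(L(p)/L)\geq3n+\dim\Lambda$, which says that $(\theta_1,\ldots,\theta_n)$ has rank $3n$.
\end{remark}

\section{D-special varieties}

Let $R=\spc{U,T}$, and let $B$ be a block with representative $b$. For $i\in B$ let $(c_i,d_i)$ be the bottom row of $g_i$, and put
\[ u_i=c_ix_b+d_i,\qquad \phi_i=\dd y_i/\dd y_b,\qquad \psi_i=\dd\phi_i/\dd y_b. \]
Thus $\dd x_i=u_i^{-2}\dd x_b$ on $U_B$, and $\phi_i,\psi_i$ are rational functions on $T_B$. Let $T_B^\circ$ be the cofinite subset of $T_B$ on which $T_B$ is smooth and every $y_i$ is a local coordinate different from $0$ and $1728$. Define $\hat R_B\subseteq\cP^B$ by the conditions $\bar x\in U_B$, $\bar y\in T_B^\circ$ and
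\begin{equation}\label{chain}
y_i'=u_i^2\phi_iy_b',\qquad
y_i''=2c_iu_i^3\phi_iy_b'+u_i^4\big(\psi_i(y_b')^2+\phi_iy_b''\big)\qquad(i\in B).
\end{equation}
It is a graph over $U_B\times T_B^\circ\times\{(y_b',y_b''):y_b'\neq0\}$. So it is smooth and irreducible of dimension $4$, and the four entries of $p_b$ are local coordinates at each of its points. Let $\partial_B$ be the vector field on $\hat R_B$ with $\theta_b(\partial_B)=0$ and $\dd x_b(\partial_B)=1$. Put $\hat R=\prod_B\hat R_B$. Let $R^\circ\subseteq R$ be the open set where $\bar y\in\prod_BT_B^\circ$ and no $y_i'$ vanishes.

\begin{lemma}\label{structure}
Let $t$ be the number of upper triangular blocks of $R$.
\begin{enumerate}
\item[\textup{(i)}] At each point of $\hat R_B$ the kernel of $\theta_b$ is spanned by $\partial_B$. Moreover $\theta_i(\partial_B)=0$ and $\dd x_i(\partial_B)\neq0$ for all $i\in B$.
\item[\textup{(ii)}] $R$ is the Zariski closure of $\pi(\hat R)$. In particular $R$ is irreducible and $R=\prod_BR_B$.
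\item[\textup{(iii)}] The coordinates $x_b$ of the upper triangular blocks, together with $\pi$, give an isomorphism $\hat R\cong\A^t\times R^\circ$. It is the product of the corresponding isomorphisms for the blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
The equations \eqref{chain} are the chain rule: they say that $y_i'=\partial_By_i/\partial_Bx_i$ and $y_i''=\partial_By_i'/\partial_Bx_i$. By Lemma \ref{funeq}, the generic point of $\hat R$ is an $\EzJ$-point for the derivation $\sum_B\partial_B$. So $\theta_i(\partial_B)$ vanishes identically. The rest of (i) holds because $p_b$ gives local coordinates and $\dd x_i(\partial_B)=u_i^{-2}$. Conversely, the chain rule shows that every $\EzJ$-point with $\bar x\in U$ and $\bar y\in T$ lies on $\hat R$. This proves (ii).

For (iii) we may assume that there is one block. If all $c_i$ vanish, then $x_b$ does not occur in \eqref{chain}, and $\hat R=U\times R^\circ$ with $U\cong\A^1$. Suppose that some $c_i\neq0$. The first equation expresses $u_i^2$ as a unit on $R^\circ$, and then the second expresses $u_i^3$ as a regular function on $R^\circ$. So $u_i$, and with it $x_b$, is given by a regular function on $R^\circ$. With this value of $x_b$, the equations \eqref{chain} hold on a dense subset of $R^\circ$ and hence on all of it. They force $u_l\neq0$ for every $l\in B$, so we obtain an inverse of $\pi:\hat R\to R^\circ$.
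\end{proof}

In particular, an upper triangular D-special variety with $m$ blocks has dimension $3m$. Note also that a point of $R$ over an extension of $C$ lies in $R^\circ$ as soon as $y_i\notin C$ and $y_i'\neq0$ for all $i$.

\section{Bounding the level}\label{sec-bound}

\begin{definition}
Let $F\supseteq C$ be a field. A point $q\in\cP^n(F)$ is \emph{flexible} if for each non-empty $I\subseteq\{1,\ldots,n\}$ there is $A\in\Der(F/C)$ such that $\theta_i(Aq)=0$ for all $i\in I$ and $Ax_i\neq0$ for some $i\in I$.
\end{definition}

An $\EzJ$-point for a derivation vanishing on $C$ is flexible. So is every subtuple $q_M=(q_i)_{i\in M}$ of a flexible point. Taking $I=\{i\}$ shows that a flexible point has $y_i\notin C$. With $S$, $V$ and $N_0$ as in the introduction, our main statement is the following.

\begin{theorem}\label{main}
Let $R\subseteq S$ be D-special, and let $W$ be an atypical component of $V\cap R$ in $S$. If $q\in\hat R(F)$ is flexible and $\pi(q)\in W(F)$, then $q$ satisfies $\Phi_N(y_i,y_l)=0$ for some $N\leq N_0$ and some $i,l$ in different blocks of $S$.
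\end{theorem}

The proof iterates the next lemma. For a variety $Z$ and a point $q\in Z(F)\cap\cP^m(F)$, let $\kappa_q(Z)$ be the dimension of the common kernel of $\theta_1,\ldots,\theta_m$ in $\Tan_qZ$.

\begin{lemma}\label{cut}
Let $Z\subseteq C^{4m}$ be an irreducible variety that meets $\cP^m$, and on which no two of $y_1,\ldots,y_m$ are modularly related. Then there is a polynomial $h$ of degree at most $8m\deg Z$, not identically zero on $Z$, that vanishes at every flexible point $q$ of $Z$ with $\kappa_q(Z)>\dim Z-3m$.
\end{lemma}

\begin{proof}
Let $p$ be a generic point of $Z$ and put $K=C(p)^{\alg}$. Choose a transcendence basis among the coordinates of $p$. Each of the other $e=4m-\dim Z$ coordinates is tied to this basis by an irreducible polynomial. These polynomials $f_1,\ldots,f_e$ define projections of $Z$, so their degrees are at most $\deg Z$. Their differentials are independent at $p$, with common kernel $\{Ap:A\in\Der(K/C)\}$.

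For a non-empty $I\subseteq\{1,\ldots,m\}$, let $\Theta_I$ be the matrix whose rows are $\dd f_1,\ldots,\dd f_e$ and the components of $\theta_i$ for $i\in I$. We multiply the third component of $\theta_i$ by the unit $y_i^2(y_i-1728)^2y_i'$, so that the three rows of $\theta_i$ are polynomial of degrees $1,1,6$. Every minor of $\Theta_I$ then has degree at most $4m(\deg Z-1)+8m\leq8m\deg Z$.

\emph{Case 1: the rows of $\Theta_{\{1,\ldots,m\}}(p)$ are independent.} Let $h$ be a minor of size $e+3m$ with $h(p)\neq0$. Wherever $h(q)\neq0$ we have $\kappa_q(Z)\leq4m-(e+3m)=\dim Z-3m$.

\emph{Case 2: they are dependent.} Then a non-trivial $K$-linear combination of the components of the $\theta_i$ vanishes on $Ap$ for all $A\in\Der(K/C)$. Let $I$ be the set of indices $i$ that occur in it. We claim that
\begin{equation}\label{rigid}
\dd x_i\text{ vanishes on }\ker\Theta_I(p)\text{ for every }i\in I.
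\end{equation}
Otherwise there is $D\in\Der(K/C)$ with $\theta_i(Dp)=0$ for all $i\in I$, such that $I'=\{i\in I:Dx_i\neq0\}$ is non-empty. Let $L=\ker D$. For $i\in I\setminus I'$ all four coordinates of $p_i$ lie in $L$. So on $\Der(K/L)$ our combination becomes a non-trivial linear relation between the components of the $\theta_i$ with $i\in I'$. This contradicts Theorem \ref{AS} for the point $p_{I'}$, and \eqref{rigid} follows.

Let $\rho$ be the rank of $\Theta_I(p)$, and let $h$ be a minor of $\Theta_I$ of size $\rho$ with $h(p)\neq0$. Append to $\Theta_I$ the rows $\dd x_i$ for $i\in I$. By \eqref{rigid} the new matrix has rank $\rho$ at $p$, so it has rank at most $\rho$ everywhere on $Z$. If $h(q)\neq0$, then $\Theta_I(q)$ already has rank $\rho$, so \eqref{rigid} holds with $q$ in place of $p$. Now $\ker\Theta_I(q)$ contains $Aq$ whenever $A\in\Der(F/C)$ and $\theta_i(Aq)=0$ for all $i\in I$. Hence $q$ is not flexible.
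\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may replace $V$ by an irreducible component containing $W$. Let $R=\spc{U,T}$ have $\nu$ blocks and let $S$ have $m$ blocks, so that $\dim\hat R=4\nu$ and $\dim S=3m$. Each block of $R$ is a union of blocks of $S$. Choose a set $M$ of representatives of the blocks of $S$ that contains the representatives $b$ of the blocks of $R$.

Consider pairs of irreducible closed subvarieties $Y\subseteq\hat R$ and $Z\subseteq C^{4m}$ such that
\begin{equation}\label{pair}
q\in Y(F),\qquad Y_M\subseteq Z,\qquad \dim Y-3\nu>\dim Z-3m.
\end{equation}
One such pair is $Y=\A^t\times(W\cap R^\circ)$ and $Z=U_M\times V_M$, where we use Lemma \ref{structure}(iii). Indeed, by atypicality,
\[
\dim Y-3\nu=\nu+\dim W-\dim R>\nu+\dim V-3m\geq\dim Z-3m.
\]
Each curve $U_B$ has degree at most $|B|$, so this $Z$ has degree at most $2^n\delta$.

Take any pair satisfying \eqref{pair}. The $3\nu$ components of the $\theta_b$ vanish on a subspace of $\Tan_qY$ of dimension at least $\dim Y-3\nu$. By Lemma \ref{structure}(i), all the $\theta_i$ vanish on this subspace. It projects injectively into $\Tan_{q_M}Z$, because the $p_b$ give local coordinates on $\hat R$. Hence
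\[ \kappa_{q_M}(Z)>\dim Z-3m. \]
If no two of the $y_i$, $i\in M$, are modularly related on $Z$, then the polynomial $h$ of Lemma \ref{cut} vanishes at $q_M$. Let $Y'$ be a component of $Y\cap\{h=0\}$ containing $q$, and let $Z'$ be a component of $Z\cap\{h=0\}$ containing $Y'_M$. Then $\dim Y'\geq\dim Y-1$ and $\dim Z'=\dim Z-1$, so $(Y',Z')$ again satisfies \eqref{pair}. B\'ezout's inequality gives $8n\deg Z'\leq(8n\deg Z)^2$.

Each step lowers $\dim Z$. So after at most $4n$ steps we reach a pair in which $Z$ satisfies $\Phi_N(y_i,y_l)=0$ for some distinct $i,l\in M$, and
\[ \deg Z\leq(8n\cdot2^n\delta)^{2^{4n}}=N_0. \]
Since $q_M\in Z(F)$, this relation holds at $q$, and $y_i$ is not constant on $Z$. Therefore the projection of $Z$ to the $(y_i,y_l)$-plane is dense in the curve $\Phi_N=0$, and $N\leq\deg\Phi_N\leq\deg Z\leq N_0$.
\end{proof}

\section{Differential Modular Zilber--Pink with Derivatives}

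\begin{proof}[Proof of Theorem \ref{differential}]
Let $\bar J\in W(F)\cap\EJ(F)$, with $s_i$ as in \eqref{EJ}. Adjoining a transcendental antiderivative of an element that has none creates no new constants. So we may assume that every $s_i$ has an antiderivative in $F$. Since $\bar J\in R^\circ(F)$, Lemma \ref{structure}(iii) gives $q\in\hat R(F)$ with $\pi(q)=\bar J$ and with $Dx_b=s_b$ in each upper triangular block.

Let $i$ lie in the block of $b$. From $Dy_i=\phi_iDy_b$ and the first equation of \eqref{chain} we get $s_i=s_b/u_i^2$. Apply $D$ to the first equation and subtract $s_i$ times the second. The result is
\[ 2c_iu_i\phi_iy_b'\,(Dx_b-s_b)=0. \]
So $Dx_b=s_b$ in the other blocks too, and $Dx_i=Dx_b/u_i^2=s_i$ for all $i$. Thus $q\in\EzJ(F)$, and in particular $q$ is flexible.

By Theorem \ref{main}, $\bar y$ lies in some $T'\in\Sigma$. By Lemma \ref{funeq}, $\bar x$ lies in a geodesic variety $U'$ over $C$ associated with $T'$. Hence $\bar J$ lies in $\spc{U',T'}$.
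\end{proof}

\section{The analytic statement}

\begin{proof}[Proof of Theorem \ref{weak}]
Let $R$ be the closure of $J_{\bar g}(U)$, associated with $T$. No $y_i$ is constant on $R\supseteq J_{\bar g}(X)$. So $T$ is strongly $j$-special, and $U$ is an open subset of a geodesic variety $\tilde U$ associated with $T$. Put $R'=\spc{\tilde U,T}$. On each block $B$, the functions $(\bar z,J_{\bar g}(\bar z))$ on $U$ form an $\EzJ$-point for $\dd/\dd z_b$. By Corollary \ref{mahler} it is a generic point of $\hat R'_B$. As $U$ is a product over the blocks, $J_{\bar g}(U)$ is Zariski dense in $R'$. So $R=R'$ is D-special. For $\bar g=1$ the variety $R'$ is defined over $\Q^{\alg}$, so this also covers $J$-special $R$.

The smooth points of $X$ at which no $\dd z_i$ vanishes are dense in $X$. Through each of them passes a holomorphic disc in $X$ with no constant coordinate. The restriction of $J_{\bar g}$ to such a disc is an $\EJ$-point of $W$ over the field of meromorphic functions on the disc. By Theorem \ref{differential} and continuity, $j(\bar gX)$ lies in the union of the members of $\Sigma$.

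Write each $T'\in\Sigma$ as $j(U_{T'})$ with $U_{T'}$ a proper $\h$-special set. Then $\bar gX$ is covered by the countably many sets $\bar\gamma U_{T'}$ with $\bar\gamma\in\SL_2(\Z)^n$ and $T'\in\Sigma$. Since $X$ is irreducible, one of these sets contains $\bar gX$. Both assertions follow.
\end{proof}

\section{Functional Modular Zilber--Pink with Derivatives}

\begin{proof}[Proof of Theorem \ref{functional}]
Write $R_0$ for the D-special variety in the statement, and let $R=\spc{U,T}$ be as in Definition \ref{def-broad}. If the coordinates $y_i$, $i\in I$, are pairwise modularly related on $W$, then $\dim T^W_I\leq1$, so \eqref{broad} gives
\begin{equation}\label{equal}
W_I=R_I.
\end{equation}
For singletons $I$ this shows that $W$ meets $R^\circ$. For the blocks $I$ of $R_0$ it gives $R\subseteq\prod_IW_I\subseteq R_0$. So $R\subseteq S$, and $W$ is also an atypical component of $V\cap R$.

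Let $q$ be a generic point of $\A^t\times(W\cap R^\circ)\subseteq\hat R$, and put $F=C(q)$. We check that $q$ is flexible. Given a non-empty set of indices, let $I$ be the union of the blocks of $R$ that meet it. Suppose that there are $e$ such blocks, $t_I$ of them upper triangular. Since $T^W\subseteq T$, we have $\dim T_I^W\leq e$. By Lemma \ref{structure}(iii) and \eqref{broad},
\[
\td(C(q_I)/C)=t_I+\dim W_I>t_I+\dim R_I-e=3e.
\]
So the $3e$ linear equations $\theta_b(Aq)=0$, for the representatives $b\in I$, have a non-zero solution $A\in\Der(C(q_I)/C)$. Extend $A$ to $F$. By Lemma \ref{structure}(i), $Aq_B$ is a multiple of $\partial_B$ for each block $B\subseteq I$, and at least one of these multiples is non-zero. Hence $\theta_i(Aq)=0$ for all $i\in I$, and $Ax_i\neq0$ for all $i$ in one of these blocks. That block meets the given set of indices, so $q$ is flexible.

By Theorem \ref{main}, the $\bar y$-projection of $W$ lies in some $T'\in\Sigma$. Applying \eqref{equal} to the blocks $I$ of $T'$ gives $T\subseteq T'$. So each such $I$ lies in a block of $T$, and $U'=\prod_IU_I$ is a geodesic variety associated with $T'$ that contains $U$. Therefore $W\subseteq\spc{U,T}\subseteq\spc{U',T'}$.
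\end{proof}

\end{document}
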